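\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\allowdisplaybreaks
\begin{document}
\title{Coproducts for Affine and Kac--Moody Super Yangians}
\author{Claude}
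\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the standard coproduct on the affine super Yangian of $\widehat{\mathfrak{sl}}(m|n)$ for all $m+n\geq3$, all parity sequences and all parameters. Guay, Nakajima and Wendlandt expected the same formula to work for every symmetrizable Kac--Moody algebra. We show that it fails in every simply laced indefinite type, and we correct it. The corrected formula gives a coproduct on the reduced Yangian of every symmetrizable Kac--Moody superalgebra whose odd simple roots are isotropic. It also gives one on Drinfeld's Yangian itself for a class of Kac--Moody algebras containing all the simply laced ones.
\end{abstract}

\section{Introduction}

The Yangian of a simple Lie algebra is a Hopf algebra introduced by Drinfeld \cite{D1}. Its current presentation \cite{D2} makes sense for every symmetrizable Kac--Moody algebra $\kk$, but it does not come with a coproduct. Guay, Nakajima and Wendlandt \cite{GNW} proved that the formulas
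\begin{equation}\label{main}
\Delta(x^\pm_{i,0})=\square x^\pm_{i,0},\qquad
\Delta(h_{i,1})=\square h_{i,1}+\hbar\, h_{i,0}\otimes h_{i,0}-\hbar\sum_{\gamma>0}(\gamma,\alpha_i)\,\Omega_\gamma
\end{equation}
define one if $\kk$ is affine and not of type $A_1^{(1)}$ or $A_2^{(2)}$. Here $\square x=x\otimes1+1\otimes x$, and $\Omega_\gamma\in\kk_{-\gamma}\otimes\kk_\gamma$ is the canonical tensor. In their introduction they state the expectation that this holds for every symmetrizable $\kk$.

In the super setting, Ueda \cite{U1} defined the affine super Yangian of $\widehat{\mathfrak{sl}}(m|n)$ for $m,n\geq2$, $m\neq n$ and the standard parity sequence. He gave a minimalistic presentation and proved that \eqref{main} is a coproduct. Volkov and Stukopin treated all parity sequences for the same $m,n$ \cite{VS1}, and proved a PBW theorem for $\varepsilon_1=\varepsilon_2$ \cite{VS2}. See also \cite{B} and, for $m=n$, \cite[Remark 4.2]{U2}.

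Outside affine type, standard coproducts are known on related algebras. The Yangians defined by geometric $R$-matrices have one \cite{MO,COZZ}; they receive a map from Drinfeld's Yangian and are in general larger. Negu\c{t} \cite{N} constructed one for general quantum loop algebras.

We first extend Ueda's theorem to the whole range in which his form of the relations applies.

\begin{Theorem}\label{A}
Let $m+n\geq3$. For every cyclic parity sequence and all values of the parameters, the affine super Yangian of $\widehat{\mathfrak{sl}}(m|n)$ has a minimalistic presentation, and \eqref{main} defines a coassociative coproduct on it.
\end{Theorem}

Our main result removes the assumption of affine type. The Cartan data of Definition~\ref{datum} include those of all indecomposable symmetrizable Kac--Moody superalgebras of rank at least two whose odd simple roots are isotropic. The \emph{reduced Yangian} of such a datum (Definition~\ref{red}) is the analogue of Kac's quotient by the maximal ideal. From here on $\hbar\neq0$.

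\begin{Theorem}\label{B}
The reduced Yangian $Y$ of any Cartan datum contains a Lie superalgebra $\g$, with finite dimensional root spaces and a non-degenerate invariant form, such that \eqref{main}, with $\Omega_\gamma\in\g_{-\gamma}\otimes\g_\gamma$, defines a coassociative coproduct $Y\to Y\ho Y$. All elements of $\g$ are primitive.
\end{Theorem}

Now let $\kk$ have an indecomposable symmetrizable Cartan matrix $(C_{ij})$ of rank at least two. For a large class of such $\kk$, the reduction imposes only the Serre relations.

\begin{Theorem}\label{C}
Suppose that $C_{ij}=-1$ or $C_{ji}=-1$ for every edge of the Dynkin diagram. Then Drinfeld's Yangian $Y_\hbar(\kk)$ embeds in the reduced Yangian, and the coproduct of Theorem~\ref{B} restricts to a coproduct on $Y_\hbar(\kk)$.
\end{Theorem}

The Lie algebra $\g$ cannot be replaced by $\kk$. In other words, the expectation of \cite{GNW} is false.

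\begin{Theorem}\label{D}
Let $\kk$ be of indefinite type. Suppose that its Dynkin diagram is simply laced or contains a cycle. If $\Omega_\gamma$ is taken from $\kk$, then the elements $\Delta(h_{i,1})$ in \eqref{main} do not all commute. This failure occurs already on a tensor product of two modules in the category $\mathcal O$.
\end{Theorem}

The reduction to generators of degree $0$ and $1$, and the elements $J(h)$ of Section 5, follow the strategy of \cite{L,GNW,U1}. We use the shuffle algebras of \cite{FO} and the deformed Drinfeld coproduct of \cite{GTL}. That a larger Lie algebra should appear is suggested by \cite{MO}. Our description of $\g$ by decay conditions is close to the description of BPS Lie algebras by Jindal and Negu\c{t} \cite{JN}. The embedding in Theorem~\ref{C} has precedents for simply laced affine Yangians \cite{YZ} and for quantum loop algebras \cite{NSS,NT}. The last step of its proof is a version of the right-negativity argument of \cite{FM}.

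We do not treat non-isotropic odd simple roots or the evaluation map of \cite{U1}. If some edge has $C_{ij},C_{ji}\leq-2$, we obtain the coproduct only on the reduced Yangian. Theorem~\ref{D} leaves open the trees with multiple edges.

Section 2 fixes the notation, and Section 3 contains the minimalistic presentation. Section 4 reduces the existence of a coproduct to one identity. This identity is proved for affine super Yangians in Section 5 and for reduced Yangians in Section 6. Section 7 proves Theorems~\ref{C} and~\ref{D}.

\section{Preliminaries}

We write $[x,y]$ and $\{x,y\}$ for $xy\mp(-1)^{p(x)p(y)}yx$, and tensor products obey the Koszul sign rule. A multilinear computation with elements of unspecified parity is displayed for even elements. The general case follows by multiplying each odd element by its own odd generator of a Grassmann algebra.

\begin{Definition}\label{datum}
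A \emph{Cartan datum} consists of a finite set $I$, a parity $p\colon I\to\Z/2$, a symmetric complex matrix $(a_{ij})$ and an antisymmetric complex matrix $(b_{ij})$. We require that $a_{ii}=0$ exactly for odd $i$, that $b_{ij}=0$ whenever $a_{ij}=0$, and that every $i$ has a \emph{neighbour}, that is, some $j\neq i$ with $a_{ij}\neq0$.
\end{Definition}

Fix a finite dimensional space $\h$ with a non-degenerate symmetric form, and linearly independent $h_i\in\h$ with $(h_i,h_j)=a_{ij}$. Let $\h'$ be their span. Put $\alpha_i=(h_i,\cdot)$, $Q=\bigoplus\Z\alpha_i$ and $Q_+=\sum\Z_{\geq0}\alpha_i$. We order $Q$ by $Q_+$, and define $h_\beta$ by $\beta=(h_\beta,\cdot)$. Choose $\mu_i\in\h$ with $\alpha_j(\mu_i)=a_{ij}b_{ij}$ for all $j$. Finally, fix a space $\ft$ with $\h'\subset\ft\subset\h$ on which any two of the $\alpha_i$ are linearly independent, and put $\beta^\perp=\{k\in\ft\mid\beta(k)=0\}$.

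\begin{Definition}
The superalgebra $\wY$ is generated by $x^\pm_{i,r}$ of parity $p(i)$ and by even elements $h_{i,r}$ $(i\in I,\ r\geq0)$, $h\in\h$ and $T(h)$ $(h\in\ft)$, the last two being linear in $h$. The relations are
\begin{gather}
\text{all $h_{i,r}$, $h$, $T(h)$ commute},\qquad h_{i,0}=h_i,\qquad h_{i,1}=T(h_i)+\tfrac\hbar2h_i^2+\mu_i,\label{Y1}\\
[h,x^\pm_{j,s}]=\pm\alpha_j(h)x^\pm_{j,s},\qquad[T(h),x^\pm_{j,s}]=\pm\alpha_j(h)x^\pm_{j,s+1},\label{Y2}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\label{Y3}\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]=\pm\tfrac\hbar2a_{ij}\{h_{i,r},x^\pm_{j,s}\}+b_{ij}[h_{i,r},x^\pm_{j,s}],\label{Y4}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\tfrac\hbar2a_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\}+b_{ij}[x^\pm_{i,r},x^\pm_{j,s}],\label{Y5}\\
[x^\pm_{i,r},x^\pm_{j,s}]=0\quad\text{if }a_{ij}=0.\label{Y6}
\end{gather}
\end{Definition}

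The algebra $\wY$ is graded by $Q$. It has an anti-automorphism $\omega$ which exchanges $x^+_{i,r}$ with $x^-_{i,r}$ and fixes the other generators. Write $x_i^\pm=x^\pm_{i,0}$, and define $x_i^\pm(f)$ linearly in $f\in\C[t]$ by $x_i^\pm(t^r)=x^\pm_{i,r}$. Put
\[
h_i(u)=1+\hbar\sum_{r\geq0}h_{i,r}u^{-r-1},\qquad \zeta_{ij}(u)=1+\frac{\hbar a_{ij}/2}{u-b_{ij}},\qquad g_{ij}(u)=\frac{\zeta_{ij}(u)}{\zeta_{ji}(-u)}=\frac{u-b_{ij}+\hbar a_{ij}/2}{u-b_{ij}-\hbar a_{ij}/2}.
\]
Given \eqref{Y2}, the relations \eqref{Y4} with $r<n$ are equivalent to
\begin{equation}\label{conj}
h_i(u)\,x_j^\pm(f)=x_j^\pm\big(g_{ij}(u-t)^{\pm1}f\big)\,h_i(u)
\end{equation}
modulo $u^{-n-2}$. When the $h_{i,r}$ commute, define $T_{i,n}$ by $\log h_i(u)=\hbar\sum T_{i,n}u^{-n-1}$. Then \eqref{conj} is equivalent to
\begin{equation}\label{log}
[T_{i,n},x_j^\pm(f)]=\pm x_j^\pm(\theta_{ijn}f),
\end{equation}
where $\log g_{ij}(u-t)=\hbar\sum\theta_{ijn}(t)u^{-n-1}$, so that $\theta_{ijn}=a_{ij}t^n+\text{lower terms}$. Sections 3--5 remain valid for $\hbar=0$ if \eqref{conj} is replaced by its term of first order in $\hbar$.

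For a $Q$-graded algebra $Y$, let $Y\ho Y$ be the algebra of formal sums of elements of the spaces $Y_\mu\otimes Y_\nu$, in which $\mu+\nu$ takes finitely many values and $\nu$ stays in a finite union of sets $\nu_0+Q_+$. A \emph{coproduct} is a graded algebra homomorphism $\Delta\colon Y\to Y\ho Y$. It is \emph{coassociative} if $(\Delta\otimes1)\Delta$ and $(1\otimes\Delta)\Delta$ have the same components in each $Y_{\nu_1}\otimes Y_{\nu_2}\otimes Y_{\nu_3}$. For our coproducts, both maps send the generators into the algebra of sums in which $\nu_3$ and $\nu_2+\nu_3$ are bounded below. So coassociativity may be checked on generators.

\section{The minimalistic presentation}

\begin{Theorem}\label{mini}
The superalgebra $\wY$ is generated by $h$, $T(h)$, $x_i^\pm$, $x^\pm_{i,1}$ with the defining relations
\begin{gather}
\text{all $h$ and $T(h)$ commute},\label{M1}\\
[h,x_i^\pm]=\pm\alpha_i(h)x_i^\pm,\qquad[T(h),x_i^\pm]=\pm\alpha_i(h)x^\pm_{i,1},\label{M2}\\
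[x_i^+,x_j^-]=\delta_{ij}h_i,\qquad[x^+_{i,1},x_i^-]=T(h_i)+\tfrac\hbar2h_i^2+\mu_i,\label{M3}\\
\text{\eqref{Y5} and \eqref{Y6} for $r=s=0$}.\label{M4}
\end{gather}
\end{Theorem}

Unlike \cite{GNW,U1}, we do not use the Serre relations. Let $\mathcal A$ be the superalgebra with this presentation. Choose $h\in\ft$ with $\alpha_i(h)=1$, and put $x^\pm_{i,r}=(\pm\ad T(h))^rx_i^\pm$ and $h_{i,r}=[x^+_{i,r},x_i^-]$. The same formulas hold in $\wY$. It is therefore enough to verify \eqref{Y1}--\eqref{Y6} in $\mathcal A$, which we do in three lemmas.

\begin{Lemma}
The relation \eqref{Y2} holds, and so do \eqref{Y3}, \eqref{Y5} and \eqref{Y6} for $i\neq j$.
\end{Lemma}
\begin{proof}
If $\alpha_i(k)=0$, then $T(k)$ commutes with $x_i^\pm$ and $T(h)$, and hence with $x^\pm_{i,r}$. This gives \eqref{Y2}. For $i\neq j$, the operators $\ad T(h)$ can raise $r$ and $s$ separately, because $\alpha_i$ and $\alpha_j$ are independent on $\ft$. So the relations follow from the case $r=s=0$.
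\end{proof}

\begin{Lemma}
The relation \eqref{Y3} holds for $i=j$, the relation \eqref{Y4} holds for $i\neq j$, and $h_{i,r}$ commutes with $T(h)$.
\end{Lemma}
\begin{proof}
Define a linear map $H_i$ on $\C[t_1,t_2]$ by $H_i(t_1^rt_2^s)=[x^+_{i,r},x^-_{i,s}]$. Then
\[
[T(h),H_i(f)]=\alpha_i(h)H_i((t_1-t_2)f).
\]
We show by induction on $n$ that $H_i((t_1-t_2)f)=0$ for all $i$ and all $f$ with $\deg f<n$. For $n\leq2$ this holds because $h_{i,0}$ and $h_{i,1}$ commute with $T(h)$.

Assume it for some $n\geq2$, so that \eqref{Y3} holds for $r+s\leq n$. Then $Z_i=H_i((t_1-t_2)t_1^rt_2^s)$ is the same for all $r,s$ with $r+s=n$, and $[T(h),h_{i,n}]=\alpha_i(h)Z_i$. Let $j\neq i$. Taking the bracket of \eqref{Y5} with $x_i^\mp$ gives \eqref{Y4} for $r<n$. By \eqref{conj},
\begin{equation}\label{rho}
h_i(u)H_j(f)=H_j(\rho f)h_i(u),\qquad\rho=\frac{g_{ij}(u-t_1)}{g_{ij}(u-t_2)}=1+\hbar\sum_{l\geq0}\rho_lu^{-l-1},
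\end{equation}
modulo $u^{-n-2}$. The polynomial $\rho_l$ is divisible by $t_1-t_2$, and it equals $a_{ij}(t_1^l-t_2^l)$ plus terms of lower degree. Take $f=t_1$. By the induction hypothesis, $H_j(\rho_lt_1)=0$ for $l<n$ and $H_j(\rho_nt_1)=na_{ij}Z_j$. Thus $[h_{i,n},h_{j,1}]=na_{ij}Z_j$. On the other hand, \eqref{M3} gives $[h_{j,1},h_{i,n}]=a_{ij}Z_i$.

If $j$ is a neighbour of $i$, we obtain $Z_i=-nZ_j$, and by symmetry $Z_j=-nZ_i$. Since $n\geq2$, this forces $Z_i=0$. This completes the induction, in the course of which all three assertions were obtained.
\end{proof}

\begin{Lemma}
The remaining relations hold.
\end{Lemma}
\begin{proof}
For $i=j$, the relation \eqref{M4} says that $[x^\pm_{i,1},x_i^\pm]=\pm\frac\hbar2a_{ii}(x_i^\pm)^2$ if $i$ is even, and that $(x_i^\pm)^2=0$ if $i$ is odd. The bracket with $x^\mp_{i,r}$ gives \eqref{Y4} for $i=j$ and $s=0$, and $\ad T(h)$ raises $s$. So \eqref{rho} holds for all $i,j$. Since $\rho-1$ is divisible by $t_1-t_2$, we get $[h_{i,r},h_{j,s}]=0$, and \eqref{log} follows.

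Finally let $i=j$. Let $K(t_1^rt_2^s)$ be the difference of the two sides of \eqref{Y5} if $i$ is even, and of \eqref{Y6} if $i$ is odd. It is symmetric in $r$ and $s$, so it suffices to prove $K(f)=0$ for symmetric $f$. We have $K(1)=0$. For a neighbour $l$ of $i$, applying $\ad T_{l,n}$ shows that the kernel of $K$ is stable under multiplication by $\theta_{lin}(t_1)+\theta_{lin}(t_2)$. These polynomials generate all symmetric polynomials.
\end{proof}

\section{A criterion for the coproduct}

In this section, $\G$ is a $Q$-graded Lie superalgebra with finite dimensional weight spaces and with weights in $\pm Q_+$. We assume that $\G_0=\h$ acts by the weights and that $\G_{\pm\alpha_i}=\C x_i^\pm$, with $x_i^\pm$ of parity $p(i)$. We also assume that the form on $\h$ extends to a non-degenerate even supersymmetric invariant form with $(x_i^+,x_i^-)=1$.

Let $\g\subset\G$ be a subalgebra containing $\h$ and every $\G_\beta$ with $\beta|_\ft\neq0$. Let $Y$ be a quotient of $\wY$, together with a homomorphism $\g\to Y$ which is the obvious map on $\h$ and on the $x_i^\pm$.

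For $\gamma\in Q$ put $\Omega_\gamma=\sum y_a\otimes x_a\in\G_{-\gamma}\otimes\G_\gamma$, where $(x_a,y_b)=\delta_{ab}$. Invariance of the form means that
\begin{equation}\label{inv}
[x\otimes1,\Omega_\gamma]+[1\otimes x,\Omega_{\gamma-\beta}]=0\qquad(x\in\G_\beta).
\end{equation}
Put $\Omega_-=\sum_{\gamma>0}\Omega_\gamma$ and $\nabla x=\hbar[\Omega_-,\square x]$. Then $\nabla$ is a $1$-cocycle which vanishes on $\h$. For $\beta>0$, $x\in\G_\beta$ and $y\in\G_{-\beta}$, \eqref{inv} gives
\begin{equation}\label{nabla}
\nabla x=-\hbar\sum_{0<\gamma\leq\beta}[x\otimes1,\Omega_\gamma],\qquad\nabla y=-\hbar\sum_{0<\gamma\leq\beta}[1\otimes y,\Omega_\gamma].
\end{equation}
In particular, $\nabla x_i^+=-\hbar h_i\otimes x_i^+$ and $\nabla x_i^-=\hbar x_i^-\otimes h_i$. By the Jacobi identity,
\begin{equation}\label{K}
\hbar[[x\otimes1,\Omega_-],\square y]=[x\otimes1,\nabla y]+\hbar[[x,y]\otimes1,\Omega_-]\qquad(x,y\in\G).
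\end{equation}

\begin{Definition}\label{phi}
For $\beta|_\ft\neq0$, $k\in\beta^\perp$ and $x\in\G_\beta$, define elements of $Y$ by
\[
q_k(x)=\tfrac12\mult[k\otimes1,\nabla x],\qquad\phi_k(x)=[T(k),x]-q_k(x),
\]
where $\mult$ is the multiplication of $Y$.
\end{Definition}

This makes sense because both weights of a non-zero component of $[k\otimes1,\nabla x]$ are non-zero on $k$, so that $[k\otimes1,\nabla x]\in\g\otimes\g$. We also put
\[
X(h)=\hbar[h\otimes1,\Omega_-]\ \ (h\in\ft),\qquad X_i^+=\hbar[x_i^+\otimes1,\Omega_-],\qquad X_i^-=\hbar x_i^-\otimes h_i+\hbar[x_i^-\otimes1,\Omega_-].
\]

\begin{Proposition}\label{crit}
Suppose that
\begin{equation}\label{flat}
(\phi_k\otimes1+1\otimes\phi_k)\,\Omega_\beta=0\quad\text{in }Y\otimes Y
\end{equation}
for all $\beta>0$ with $\beta|_\ft\neq0$ and all $k\in\beta^\perp$. Then there is a homomorphism $\Delta\colon\wY\to Y\ho Y$ with
\[
\Delta h=\square h,\quad\Delta x_i^\pm=\square x_i^\pm,\quad\Delta T(h)=\square T(h)+X(h),\quad\Delta x^\pm_{i,1}=\square x^\pm_{i,1}+X_i^\pm,
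\]
and it satisfies \eqref{main}. If $\Delta$ factors through $Y$ and equals $\square$ on $\g$, then it is coassociative.
\end{Proposition}

We prepare two lemmas.

\begin{Lemma}\label{X}
The tensors $X(h)$ and $X_i^\pm$ lie in $\g\ho\g$, and
\begin{gather*}
[X(h),\square x_i^\pm]=\pm\alpha_i(h)X_i^\pm,\qquad[X_i^+,\square x_i^-]=X(h_i)+\hbar h_i\otimes h_i,\\
[X_i^\pm,\square x_j^\pm]-[\square x_i^\pm,X_j^\pm]=\pm\hbar a_{ij}\big(x_i^\pm\otimes x_j^\pm+(-1)^{p(i)p(j)}x_j^\pm\otimes x_i^\pm\big).
\end{gather*}
\end{Lemma}
\begin{proof}
The first two identities are cases of \eqref{K}. Since $X(h)=-\hbar\sum_{\gamma>0}\gamma(h)\Omega_\gamma$ lies in $\g\ho\g$, so does $X_i^\pm$. With $e^\pm=[x_i^\pm,x_j^\pm]$, \eqref{K} gives
\begin{align*}
[X_i^+,\square x_j^+]&=\hbar a_{ij}x_i^+\otimes x_j^++\hbar[e^+\otimes1,\Omega_-],\\
[X_i^-,\square x_j^-]&=-\hbar a_{ij}x_i^-\otimes x_j^-+\hbar e^-\otimes(h_i+h_j)+\hbar[e^-\otimes1,\Omega_-].
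\end{align*}
The terms containing $e^\pm$ cancel in the third identity.
\end{proof}

\begin{Lemma}\label{curv}
\textup{(1)} For $x\in\G_\beta$, $y\in\G_{-\beta}$ and $k\in\beta^\perp$, we have $[\phi_k(x),y]+[x,\phi_k(y)]=0$.

\textup{(2)} Let $h,h'\in\ft$ and $k=\beta(h')h-\beta(h)h'$. The component of $[\square T(h)+X(h),\square T(h')+X(h')]$ in $Y_{-\beta}\otimes Y_\beta$ is zero if $\beta|_\ft=0$, and is $-\hbar(\phi_k\otimes1+1\otimes\phi_k)\Omega_\beta$ otherwise.
\end{Lemma}
\begin{proof}
(1) Since $[x,y]\in\h$, we have $[\nabla x,\square y]+[\square x,\nabla y]=0$. Apply $\ad(k\otimes1)$, which kills $\square x$ and $\square y$, and then apply $\mult$. We get $[q_k(x),y]+[x,q_k(y)]=0$. Subtract this from $[T(k),[x,y]]=0$.

(2) If $\gamma+\gamma'=\beta$, then $\gamma(h)\gamma'(h')-\gamma'(h)\gamma(h')=\gamma(k)$. Hence the component is
\[
-\hbar\Big([\square T(k),\Omega_\beta]-\frac\hbar2\sum\gamma(k)[\Omega_\gamma,\Omega_{\gamma'}]\Big),
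\]
the sum being over $\gamma,\gamma'>0$ with $\gamma+\gamma'=\beta$. If $\beta|_\ft=0$, then $k=0$. Otherwise write $\Omega_\gamma=\sum y\otimes x$ and $\Omega_{\gamma'}=\sum y'\otimes x'$. By \eqref{nabla},
\[
q_k(w)=\frac\hbar2\sum\gamma(k)[w,y]x\quad(w\in\G_\beta),\qquad q_k(w)=\frac\hbar2\sum\gamma(k)y[w,x]\quad(w\in\G_{-\beta}).
\]
So \eqref{inv} gives
\[
(1\otimes q_k)\Omega_\beta=\frac\hbar2\sum\gamma(k)[y,y']\otimes x'x,\qquad(q_k\otimes1)\Omega_\beta=\frac\hbar2\sum\gamma(k)yy'\otimes[x,x'].
\]
The sum of these two expressions is $\frac\hbar2\sum\gamma(k)[\Omega_\gamma,\Omega_{\gamma'}]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
We use Theorem~\ref{mini}. Lemma~\ref{curv}~(2) gives \eqref{M1}, and Lemma~\ref{X} gives \eqref{M2}--\eqref{M4}. Formula \eqref{main} follows from \eqref{Y1}. Under the last assumption, both iterated coproducts send $T(h)$ to
\[
T(h)^{(1)}+T(h)^{(2)}+T(h)^{(3)}+X(h)^{(12)}+X(h)^{(13)}+X(h)^{(23)},
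\]
where the superscripts indicate tensor factors. They also agree on $\h$ and on the $x_i^\pm$.
\end{proof}

\section{Coproduct for the Affine Super Yangian}

Let $N=m+n\geq3$ and $I=\Z/N$. Let $s=(s_a)_{a\in I}$ be any sequence of $m$ signs $+1$ and $n$ signs $-1$. Let $\G=\mathfrak{gl}(m|n)[\xi^{\pm1}]\oplus\C c\oplus\C d$ be the affinization defined by the supertrace form, the parity of the $a$-th basis vector being given by $s_a$.

We index matrix units by integers, putting $E_{a+kN,b+lN}=E_{ab}\xi^{l-k}$ for $1\leq a,b\leq N$. The real root vectors are the $E_{ab}$ with $a\not\equiv b$, and the height of $E_{ab}$ is $b-a$. Put $x_i^+=E_{i,i+1}$, $x_i^-=s_iE_{i+1,i}$ and $h_i=[x_i^+,x_i^-]$. Then $a_{ii}=s_i+s_{i+1}$ and $a_{i,i+1}=-s_{i+1}$. The numbers $b_{i,i+1}$ are arbitrary.

Let $\ft$ be spanned by $c$ and the $E_{aa}$, and let $\h=\ft\oplus\C d$. The roots which are non-zero on $\ft$ are the real ones. Let $\g=\h+\mathfrak{sl}(m|n)[\xi^{\pm1}]$, which is the subalgebra generated by $\h$ and the $x_i^\pm$.

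\begin{Definition}
Let $Y_s$ be the quotient of $\wY$ by the relations which the elements $h$ and $x_i^\pm$ satisfy in $\g$. The \emph{affine super Yangian} is the subalgebra of $Y_s$ generated by the $x^\pm_{i,r}$ and $h_{i,r}$.
\end{Definition}

\begin{Remark}
Let $m,n\geq2$ and $m\neq n$, and let $s$ be standard. Take $\hbar=\varepsilon_1+\varepsilon_2$, and let $(b_{ij})$ be $\frac{\varepsilon_2-\varepsilon_1}2$ times the matrix denoted by the same letter in \cite{U1}. The relations of $\g$ are then generated by the Serre relations \cite{Y}. The higher Serre relations of \cite{U1} follow from them by applying $\ad T(h)$ and $\ad T_{i,2}$. So $Y_s$ is obtained from $Y_{\varepsilon_1,\varepsilon_2}(\widehat{\mathfrak{sl}}(m|n))$ by adjoining $d$ and two central variables, and our affine super Yangian is Ueda's. Since $X(h)$ has finitely many terms of each degree in $\xi$, our coproduct takes values in the degreewise completion used in \cite{U1}.
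\end{Remark}

\begin{Remark}
The algebra $Y_s$ never collapses. Let $\bigoplus_{a\in\Z}\C v_a$ be the natural module of $\G$. Choose numbers $w_a$ with $w_{a+1}=w_a-b_{a,a+1}+\hbar s_{a+1}/2$. For $a\equiv i$, let $x^\pm_{i,r}$ act between $v_a$ and $v_{a+1}$ as $w_a^rx_i^\pm$. Then $h_i(u)$ acts on these two vectors by $1+\hbar s_a/(u-w_a)$ and $1-\hbar s_{a+1}/(u-w_a)$, and \eqref{Y5} and \eqref{conj} reduce to the recursion for $w_a$. With suitable diagonal operators $T(h)$, this is a $Y_s$-module.
\end{Remark}

Theorem~\ref{mini} gives the minimalistic presentation of $Y_s$. To prove \eqref{flat}, consider the $\g$-module
\[
E=\big(Y_s\oplus(\g\ho\g)\big)\big/\{(\mult w,-w)\mid w\in\g\otimes\g\},
\]
which contains $Y_s$. Let $M$ be the quotient of $E$ by the image of $\g$. We write the action of $\g$ as a bracket. Put
\[
J(h)=T(h)-\tfrac12X(h),\qquad J(x_i^\pm)=x^\pm_{i,1}-\tfrac12X_i^\pm.
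\]
By \eqref{K}, we have $[J(k),x]=\phi_k(x)$ in $E$ for $x\in\g_\beta$ and $k\in\beta^\perp$. By Lemma~\ref{X} and \eqref{M2}--\eqref{M4}, the following identities hold in $M$:
\begin{equation}\label{J}
[J(h),x_i^\pm]=\pm\alpha_i(h)J(x_i^\pm),\qquad[J(x_i^+),x_i^-]=J(h_i),\qquad[J(x_i^\pm),x_j^\pm]=[x_i^\pm,J(x_j^\pm)].
\end{equation}
Call a real root $\beta$ \emph{good} if $[J(k),\g_\beta]=0$ in $M$ for all $k\in\beta^\perp$. For a good $\beta$ and $x\in\g_\beta$, define $J(x)\in M$ by $[J(h),x]=\beta(h)J(x)$.

\begin{Lemma}\label{good}
Every real root is good.
\end{Lemma}
\begin{proof}
The roots of height $\pm1$ and $\pm2$ are good by \eqref{J}.

{\bf Case 1:} $N\geq4$. We use induction on $|b-a|$ for the root of $E_{ab}$. If $|b-a|\geq3$, there are integers $l,l'$ between $a$ and $b$ such that $a,b,l,l'$ are pairwise incongruent. We have $E_{ab}=[E_{al},E_{lb}]$. By induction, $[J(k),E_{ab}]=0$ if the diagonal entries of $k$ satisfy $k_a=k_b=k_l$. The same holds if $k_a=k_b=k_{l'}$. These two subspaces span $\{k_a=k_b\}$.

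{\bf Case 2:} $N=3$. Let $\alpha$ be an even simple root, or the sum of two odd simple roots. Let $e,f$ be root vectors for $\pm\alpha$. We claim that $J\colon\ft\oplus\C e\oplus\C f\to M$ commutes with the action of $e$ and $f$. Applying $J(h)$ to $[f,e]\in\ft$ gives $[J(f),e]=[f,J(e)]$. So we need only
\[
[e,J(e)]=0,\qquad[f,J(f)]=0,\qquad[f,J(e)]=J([f,e]).
\]
For simple $\alpha$, these are contained in \eqref{J}.

Let $\alpha=\alpha_i+\alpha_j$ with $i,j$ odd, and take $e=[x_i^+,x_j^+]$, $f=[x_i^-,x_j^-]$. Then $J(e)=[x_i^+,J(x_j^+)]=[x_j^+,J(x_i^+)]$. As $[x_i^+,x_i^+]=[x_j^+,x_j^+]=0$, both $x_i^+$ and $x_j^+$ kill $J(e)$. Hence $[e,J(e)]=0$, and likewise $[f,J(f)]=0$. Applying $J(h)$ to $[x_i^-,x_j^+]=0$ gives $[x_i^-,J(x_j^+)]=0$. Therefore $[x_i^-,J(e)]=a_{ij}J(x_j^+)$, and similarly $[x_j^-,J(e)]=a_{ij}J(x_i^+)$. It follows that $[f,J(e)]=a_{ij}J(h_i+h_j)=J([f,e])$, which proves the claim.

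Thus $e$ and $f$ act locally nilpotently on the submodule of $M$ generated by $J(\ft)$, and the usual lift of the reflection $s_\alpha$ sends $J(h)$ to $J(s_\alpha h)$. So $s_\alpha$ preserves the set of good roots. If all signs are equal, these reflections generate the affine Weyl group. Otherwise they generate the affine symmetric group of the two residue classes which have the same sign. In both cases, every real root is conjugate to one of height $\pm1$ or $\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Omega_\beta=y\otimes x$ for a positive real root $\beta$. By Lemma~\ref{good}, $\phi_k(x)=\lambda x$ and $\phi_k(y)=\lambda'y$ in $Y_s$ for some scalars $\lambda,\lambda'$. Lemma~\ref{curv}~(1) gives $(\lambda+\lambda')h_\beta=0$ in $Y_s$. An ideal of $\g$ which contains $h_\beta$ contains all real root vectors. Hence $(\lambda+\lambda')y\otimes x=0$, which is \eqref{flat}.

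The map $\Delta$ of Proposition~\ref{crit} equals $\square$ on the generators of $\g$. So it factors through $Y_s$ and is coassociative. The affine super Yangian is generated by the $x_i^\pm$ and $h_{i,1}$, and \eqref{main} shows that $\Delta$ restricts to it.
\end{proof}

\section{Coproduct for the reduced Yangian}

In this section the Cartan datum is arbitrary, $\ft=\h$ and $\hbar\neq0$.

\subsection{The reduced Yangian}

Let $\F$ be defined by \eqref{Y1}--\eqref{Y4} only. Let $Y^0$ be the polynomial algebra on $\h$, $T(\h)$ and the $h_{i,r}$ with $r\geq2$. Let $\F^\pm$ be the free algebra on the $x^\pm_{i,r}$. If we write \eqref{Y4} in the form \eqref{log}, the diamond lemma gives $\F\cong\F^-\otimes Y^0\otimes\F^+$. Indeed, the ambiguities $x_j^+(f)\,a\,x_j^-(f')$, with $a$ a generator of $Y^0$, are resolvable because $[x_j^+(f),x_j^-(f')]$ depends only on $ff'$, and the other ambiguities are trivially resolvable.

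Let $V$ have a basis $v_i$ of parity $p(i)$. For $x=x^+_{i_1}(f_1)\cdots x^+_{i_n}(f_n)$, put
\[
F_x=\sum_{\sigma\in S_n}\sigma\Big(v_{i_1}\otimes\dots\otimes v_{i_n}\ \prod_af_a(t_a)\prod_{a<b}\zeta_{i_ai_b}(t_a-t_b)\Big)\in V^{\otimes n}\otimes\C(t_1,\dots,t_n),
\]
and extend linearly to $\F^+$. We regard $F_x$ as a function of variables $t_a$ of colours $i_a$. It is symmetric in the variables of each even colour and antisymmetric in those of each odd colour.

Let $\Lambda_\beta$ be the ring of colour-symmetric polynomials in the variables of weight $\beta$. It acts on $\F^+_\beta$ by multiplying $\prod f_a(t_a)$, and $F_{\lambda x}=\lambda F_x$. The function $F_{xx'}$ is the shuffle product of $F_x$ and $F_{x'}$. Hence $R^+=\ker F$ is an ideal of $\F^+$ which is stable under the rings $\Lambda_\beta$. Put $R^-=\omega(R^+)$.

\begin{Definition}\label{red}
The \emph{reduced Yangian} $Y$ is the quotient of $\F$ by the ideal generated by $R^+$ and $R^-$.
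\end{Definition}

The relations \eqref{Y5} and \eqref{Y6} lie in $R^\pm$, so $Y$ is a quotient of $\wY$. Let $\Res$ denote the coefficient of $u^{-1}$. Using \eqref{Y3}, and moving $h_j(u)$ to the left by \eqref{conj}, we obtain for $x\in\F^+$
\begin{equation}\label{res}
[x,x_j^-(f)]=\hbar^{-1}\Res f(u)\,h_j(u)\,\partial_jx(u),\qquad F_{\partial_jx(u)}=\frac{F_x(t_1,\dots,t_{n-1},u)}{\prod_{a<n}\zeta_{ji_a}(u-t_a)}.
\end{equation}
Here $\partial_jx(u)\in\F^+((u^{-1}))$, and the variable $u$ has colour $j$. In particular $[R^+,x^-_{j,r}]\subset Y^0R^+$. It follows that $Y\cong Y^-\otimes Y^0\otimes Y^+$, where $Y^\pm=\F^\pm/R^\pm$.

\begin{Lemma}\label{faith}
Let $\gamma>0$. If $w\in Y_{\pm\gamma}$ satisfies $[w,x^\mp_{j,r}]=0$ for all $j$ and $r$, then $w=0$.
\end{Lemma}
\begin{proof}
By $\omega$ we may take the upper sign. Suppose that $w\neq0$. Let $\theta>0$ have minimal height among the weights of the $Y^+$-factors of $w$. Write the corresponding part of $w$ as $\sum w_sx_s$, with $0\neq x_s\in Y^+_\theta$ and linearly independent $w_s\in Y^-Y^0$. The part of $[w,x^-_{j,r}]$ in $Y^-Y^0Y^+_{\theta-\alpha_j}$ is
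\[
\hbar^{-1}\sum_s w_s\Res u^rh_j(u)\partial_jx_s(u).
\]
For large $l$, the variable $h_{j,l}$ does not occur in the $w_s$. Its coefficient shows that the coefficient of $u^{l-r}$ in $\partial_jx_s(u)$ vanishes. So $\partial_jx_s(u)=0$ for all $j$. Then $F_{x_s}=0$, a contradiction.
\end{proof}

Thus $Y$ can also be obtained from $\wY$ by repeatedly killing those elements of the positive or negative part which commute with all generators of the opposite part.

\subsection{The Lie superalgebra $\g$}

Let $\tau_z$ be the automorphism given by $x_i^\pm(f)\mapsto x_i^\pm(f(t+z))$, $h_i(u)\mapsto h_i(u-z)$, $h\mapsto h$ and $T(h)\mapsto T(h)+zh$. The deformed Drinfeld coproduct (cf.\ \cite{GTL}) is defined by
\begin{gather*}
D(h)=\square h,\qquad D(T(h))=\square T(h)+zh\otimes1,\qquad D(h_i(u))=h_i(u-z)\otimes h_i(u),\\
D(x_i^+(f))=x_i^+(f(t+z))\otimes1+(h_i(t-z)\otimes x_i^+)(f(t)),\\
D(x_i^-(f))=(x_i^-\otimes h_i(t+z))(f(t+z))+1\otimes x_i^-(f).
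\end{gather*}
Here $h_i(t\mp z)$ is expanded in $z^{-1}$, and the resulting powers of $t$ multiply the argument of $x_i^\pm$.

These formulas define a homomorphism $\F\to(Y\otimes Y)((z^{-1}))$. The relations \eqref{Y1}, \eqref{Y2} and \eqref{conj} are immediate. In \eqref{Y3}, the two terms which contain $h_i(t-z)$ and $h_j(t+z)$ supercommute, because $g_{ij}(u)g_{ji}(-u)=1$. For $i=j$, the remaining terms are the residues at $u=z$ and at $u=0$ of $\hbar^{-1}f(u)f'(u)h_i(u-z)\otimes h_i(u)$, and their sum is the required expression by the residue theorem.

Let $x\in\F^+_\beta$, and split the variables into a set $t'$ of weight $\beta-\gamma$ and a set $t''$ of weight $\gamma$. Moving the series $h_i$ to the right by \eqref{conj}, we find that the component of $D(x)$ of weight $(\beta-\gamma,\gamma)$ is
\begin{equation}\label{Dx}
\frac{F_x(t'+z,t'')}{\prod_{a,b}\zeta_{i_ai_b}(t'_a+z-t''_b)}\cdot\prod_b\big(h_{i_b}(t''_b-z)\otimes1\big).
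\end{equation}
The fraction is expanded in $z^{-1}$, and its coefficients are identified with elements of $Y^+\otimes Y^+$ through $F\otimes F$. Both products are $1+O(z^{-1})$. The same formula holds for $\F^-$ with the tensor factors interchanged, and we omit the proofs for $Y^-$ when they are symmetric to those for $Y^+$. In particular, $D$ kills $R^\pm$ and is defined on $Y$.

\begin{Definition}
Let $\g=\{w\in Y\mid D(w)=\square w+O(z^{-1})\}$. For $w\in\g$, let $\nabla w$ be the coefficient of $z^{-1}$ in $D(w)$.
\end{Definition}

Clearly $\g$ is a graded Lie subsuperalgebra of $Y$, and $\nabla$ is a $1$-cocycle which vanishes on $\h$. We shall see that $\nabla$ agrees with the map of Section 4.

\begin{Lemma}\label{struct}
\textup{(1)} We have $\g\subset Y^-+\h+Y^+$. An element $x\in Y^+_\beta$ lies in $\g$ if and only if $F_x$ is translation invariant and tends to $0$ whenever a non-empty proper subset of the variables is translated to infinity.

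\textup{(2)} The spaces $\g_\beta$ are finite dimensional, $\g_{\pm\alpha_i}=\C x_i^\pm$, and $\g_{\pm n\alpha_i}=0$ for $n\geq2$.

\textup{(3)} For $\beta>0$, $x\in\g_\beta$ and $y\in\g_{-\beta}$, we have
\[
\nabla x=\nabla'x-\hbar h_\beta\otimes x,\qquad\nabla y=\nabla'y+\hbar y\otimes h_\beta,
\]
where $\nabla'x$ and $\nabla'y$ are antisymmetric elements of $\bigoplus_{0<\gamma<\beta}\g_{\pm\gamma}\otimes\g_{\pm(\beta-\gamma)}$.
\end{Lemma}
\begin{proof}
(1) Let $\varepsilon$ be the character of $Y$ which kills all generators. The triangular decomposition gives projections $\pi_1=1\otimes1\otimes\varepsilon$ onto $Y^-Y^0$ and $\pi_2=\varepsilon\otimes\varepsilon\otimes1$ onto $Y^+$. Write $w=\mult\sum_\theta w_\theta$ with $w_\theta\in Y^-Y^0\otimes Y^+_\theta$. The map $D$ sends $Y^-Y^0$ to series with coefficients in its tensor square, and $(1\otimes\varepsilon)D=\tau_z$. So \eqref{Dx} gives
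\[
(\pi_1\otimes\pi_2)D(w)=\sum_\theta(\tau_z\otimes1)(w_\theta)\cdot\prod_b\big(h_{i_b}(t''_b-z)\otimes1\big).
\]
For $w\in\g$ and $\theta>0$, it follows that $(\tau_z\otimes1)w_\theta=1\otimes\pi_2(w)_\theta+O(z^{-1})$. The left side is a polynomial in $z$, so $w_\theta\in1\otimes Y^+$. Thus $w\in Y^-Y^0+Y^+$. By symmetry $w\in Y^-+Y^0Y^+$, and hence $w\in Y^-+Y^0+Y^+$.

If $w\in\g\cap Y^0$, then $D(w)$ is a polynomial in $z$, so $D(w)=\square w$. Setting $z=0$ shows that $w$ is a linear combination of the primitive generators $h$, $T(h)$ and $T_{i,n}$. Moreover $\tau_zw=w$. Since $\tau_zT_{i,n}=T_{i,n}+nzT_{i,n-1}+\cdots$, this forces $w\in\h$. The criterion for $x\in Y^+_\beta$ is read off from \eqref{Dx}.

(2) The denominator of $F_x$ is fixed, and (1) bounds the degree of the numerator in each variable. If $\beta=n\alpha_i$, then $F_x$ is a polynomial, by symmetry if $i$ is even and because $\zeta_{ii}=1$ if $i$ is odd. By (1) it is constant for $n=1$ and zero for $n\geq2$.

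(3) By \eqref{Dx}, the first formula holds with $\nabla'x\in Y^+\otimes Y^+$ given by the coefficients of $z^{-1}$ in $F_x(t'+z,t'')$, for non-empty $t'$ and $t''$. It is antisymmetric because $F_x(t'+z,t'')=F_x(t',t''-z)$. It remains to check the conditions of (1) in the variables $t'$. Translating $t'$ amounts to translating $z$, which does not change the coefficient of $z^{-1}$.

Split $t'$ into non-empty sets $t^1$ and $t^2$, and put $t^3=t''$. Expanding each denominator which mixes two of these sets, write
\[
F_x(t^1+y_1,t^2+y_2,t^3+y_3)=\sum_{e\leq e_0}P_e,
\]
where $P_e\in\C(t)[(y_a-y_b)^{\pm1}\mid a\neq b]$ is homogeneous of degree $e$ in the $y_a$. Put $(y_1,y_2,y_3)=(z+w,z,0)$, and expand $P_e=\sum_lc_{el}z^{-l}w^{e+l}$ in powers of $w/z$. Then $\sum_ec_{el}w^{e+l}$ is the expansion at $w=\infty$ of the coefficient of $z^{-l}$ in $F_x(t^1+z+w,t^2+z,t^3)$. By (1), it vanishes for $l\leq0$.

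So $P_e$ has order at least $e+1$ along $y_1=y_2$. By symmetry, the same holds along the other two diagonals. If $P_e\neq0$, then $e\geq3(e+1)$, that is, $e\leq-2$. Hence the coefficient of $z^{-1}$ is $O(w^{-1})$, as required.
\end{proof}

\begin{Lemma}\label{form}
The form on $\h$ extends to an even supersymmetric invariant form on $\g$ such that $[x,y]=(x,y)h_\beta$ for $x\in\g_\beta$ and $y\in\g_{-\beta}$. Write $\nabla'w=\sum w'\otimes w''$. For $0<\gamma<\beta$, we have
\begin{equation}\label{dual}
\hbar[x,y]=\sum(x',y)x''\quad(x\in\g_\beta,\ y\in\g_{-\gamma}),\qquad\hbar[y,x]=\sum y'(x,y'')\quad(y\in\g_{-\beta},\ x\in\g_\gamma).
\end{equation}
\end{Lemma}
\begin{proof}
We take components of $\nabla[x,y]=[\nabla x,\square y]+[\square x,\nabla y]$. For $x\in\g_\beta$ and $y\in\g_{-\beta}$, the component in $\h\otimes\h$ gives $h_\beta\otimes[x,y]=[x,y]\otimes h_\beta$. This defines $(x,y)$. Spaces whose weights do not add up to zero are declared orthogonal.

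For $x\in\g_\beta$ and $y\in\g_{-\gamma}$, the component in $\h\otimes\g$ reads
\[
-\hbar h_{\beta-\gamma}\otimes[x,y]=-\hbar h_\beta\otimes[x,y]+h_\gamma\otimes\sum(x',y)x''.
\]
This is the first formula of \eqref{dual}. The second comes from the component in $\g\otimes\h$.

Let also $w\in\g_{\gamma-\beta}$. By \eqref{dual} and the antisymmetry of $\nabla'x$, we have $([x,y],w)=-([x,w],y)$. The Jacobi identity $[x,[y,w]]=[[x,y],w]-[[x,w],y]$ now becomes
\[
(x,[y,w])\,h_\beta=([x,y],w)\,(h_{\beta-\gamma}+h_\gamma).
\]
So $([\cdot,\cdot],\cdot)$ is totally antisymmetric on triples with one positive and two negative weights. The opposite case is symmetric, and triples containing an element of $\h$ are immediate.
\end{proof}

Define $q_k$ and $\phi_k$ as in Definition~\ref{phi}, using the present $\nabla$.

\begin{Lemma}\label{nondeg}
\textup{(1)} For $k\in\beta^\perp$, the map $\phi_k$ preserves $\g_{\pm\beta}$, and $(\phi_k(x),y)+(x,\phi_k(y))=0$.

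\textup{(2)} The form on $\g$ is non-degenerate. If $\beta>0$ has height at least $2$, then $\g_{\pm\beta}$ is the smallest subspace which is stable under all $\phi_k$ and contains $\sum_{0<\gamma<\beta}[\g_{\pm\gamma},\g_{\pm(\beta-\gamma)}]$.

\textup{(3)} The map $\nabla$ is given by \eqref{nabla}.
\end{Lemma}
\begin{proof}
(1) Let $x\in\g_{\pm\beta}$. Since $\beta(k)=0$ and $\nabla'x$ is antisymmetric, the tensor $S=[k\otimes1,\nabla x]\in\g\otimes\g$ is symmetric. Hence
\[
D(q_k(x))=\square q_k(x)+S+O(z^{-1}),\qquad D([T(k),x])=\square[T(k),x]+S+O(z^{-1}).
\]
So $\phi_k(x)\in\g$. The proof of Lemma~\ref{curv}~(1) uses only the cocycle identity and $\nabla\h=0$, and it gives the skew-adjointness.

(2) We use induction on the height of $\beta$. By Lemma~\ref{struct}~(2), we may assume that $\beta$ is not a multiple of a simple root. Denote the smallest subspaces in question by $\g^\circ_{\pm\beta}$. Let $Z\subset\g_\beta$ be the orthogonal complement of $\g^\circ_{-\beta}$. By (1), $Z$ is stable under the $\phi_k$. For $x\in Z$ and $y,w$ of negative weights adding up to $-\beta$, Lemma~\ref{form} gives
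\[
\sum(x',y)(x'',w)=\hbar(x,[y,w])=0.
\]
By the induction hypothesis, $\nabla'x=0$. Thus $\phi_k=\ad T(k)$ on $Z$.

But $\ad T(k)$ multiplies $F_x$ by the linear form $\sum_a\alpha_{i_a}(k)t_a$, which is non-zero for a suitable $k\in\beta^\perp$. Such an operator has no eigenvector. Since $Z$ is finite dimensional, $Z=0$. The same holds with the signs exchanged. So the pairing is non-degenerate and
\[
\dim\g_\beta\leq\dim\g^\circ_{-\beta}\leq\dim\g_{-\beta}\leq\dim\g^\circ_\beta\leq\dim\g_\beta .
\]

(3) This follows from \eqref{dual}, the non-degeneracy, and the antisymmetry of $\nabla'$.
\end{proof}

\subsection{The proof of Theorem~\ref{B}}

By Lemmas~\ref{struct}--\ref{nondeg}, Section 4 applies with $\G=\g$, and Lemma~\ref{nondeg}~(1) is \eqref{flat}. We obtain a homomorphism $\Delta\colon\wY\to Y\ho Y$.

We first show that $\Delta$ kills $R^\pm$. Grade $Y\ho Y$ by the weight of the second factor. Since $X(h)$ has only positive weights, induction on $r$ shows that the lowest term of $\Delta x^+_{j,r}$ is $x^+_{j,r}\otimes1$, and the lowest term of $\Delta x^-_{j,r}$ is $1\otimes x^-_{j,r}$.

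Let $x\in R^+_\beta$. By \eqref{res} and induction on the height, $\Delta x$ supercommutes with all $\Delta x^-_{j,r}$. The term of $\Delta x$ of weight $0$ is $x\otimes1=0$, and its other terms have positive weights. A non-zero term of minimal height would supercommute with all $1\otimes x^-_{j,r}$, contrary to Lemma~\ref{faith}. So $\Delta x=0$. For $R^-$, use the first factor in the same way. Thus $\Delta$ is defined on $Y$.

Next we show that $\Delta=\square$ on $\g_{\pm\beta}$, by induction on the height. By Lemma~\ref{nondeg}~(2), it suffices to prove that $\Delta x=\square x$ implies $\Delta\phi_k(x)=\square\phi_k(x)$. Put $S=[k\otimes1,\nabla x]$. By \eqref{K},
\[
\Delta[T(k),x]=[\square T(k)+X(k),\square x]=\square[T(k),x]+S.
\]
The tensor $S$ is symmetric and its factors have smaller height, so $\Delta q_k(x)=\square q_k(x)+S$. Subtracting gives the assertion. Coassociativity now follows from Proposition~\ref{crit}. \qed

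\section{Yangians of Kac--Moody algebras}

Let $(C_{ij})$ and $\kk$ be as in the introduction. We take all $i$ even, $a_{ij}=d_iC_{ij}$ with $d_i>0$, $b_{ij}=0$, $\mu_i=0$ and $\ft=\h$, the Cartan subalgebra of $\kk$. After rescaling the generators, we may assume that $\hbar=1$. Let $Y^S$ be the quotient of $\wY$ by the Serre relations
\[
\sum_{\sigma\in S_n}[x^\pm_{i,r_{\sigma(1)}},[\dots,[x^\pm_{i,r_{\sigma(n)}},x^\pm_{j,s}]\dots]]=0\qquad(i\neq j,\ n=1-C_{ij}).
\]
For each $i$ and $l$, there is a derivation of $Y^S$ which sends $x_i^\pm(f)$ to $\pm x_i^\pm(t^lf)$ and kills the other generators. The same is true of Drinfeld's Yangian $Y_\hbar(\kk)$, as defined in \cite{GNW}. The algebra $Y^S$ is the skew polynomial extension of $Y_\hbar(\kk)$ by the $T(h)$, with $h$ in a complement of $\h'$. In particular $Y_\hbar(\kk)\subset Y^S$.

\begin{Lemma}\label{serre}
The Serre relations hold in the reduced Yangian $Y$, and $\kk$ embeds in $\g$.
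\end{Lemma}
\begin{proof}
For $C_{ij}=0$ this is \eqref{Y6}. Otherwise let $x=(\ad x_i^+)^nx_j^+\in\g$, and let $t_0$ be the variable of colour $j$. By symmetry, $F_x$ has no poles between variables of colour $i$. So Lemma~\ref{struct}~(1) gives $F_x=\lambda/\prod_{a=1}^n(t_a-t_0)$ for a constant $\lambda$. The usual $\mathfrak{sl}_2$ computation gives $[x,x_i^-]=0$, so $\lambda=0$ by \eqref{res}. The other Serre elements are obtained from $x$ by the action of $\Lambda_{n\alpha_i+\alpha_j}$ and by $\omega$. The resulting map $\kk\to\g$ is injective on $\h$, and hence injective by the Gabber--Kac theorem \cite{K}.
\end{proof}

For a character $\chi$ of $Y^0$, let $L(\chi)$ be the simple highest weight $Y$-module, with highest weight vector $v$. The following standard fact also holds, with the same proof, for the Yangian of $\mathfrak{sl}_2$ and for lowest weight modules.

\begin{Lemma}\label{O}
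If all $\chi(h_i(u))$ are rational, then $L(\chi)$ has finite dimensional weight spaces.
\end{Lemma}
\begin{proof}
We show by descending induction that each weight space $L_\nu$ is finite dimensional, that the $h_i(u)$ are rational on it, and that some polynomial $P\neq0$ satisfies $x_i^-(Pf)L_\nu=0$ for all $i$ and $f$. The first two properties follow from the induction hypothesis and \eqref{conj}. Let $P$ be a common multiple of the polynomials for the higher weights and of the denominators of the $h_i(u)$ on $L_\nu$. Then $x_i^-(Pf)L_\nu$ is killed by all $x^+_{j,r}$, so it is zero.
\end{proof}

\subsection{The proof of Theorem~\ref{C}}

It suffices to prove that the surjection $Y^S\to Y$ of Lemma~\ref{serre} is injective. Indeed, we then have $\g\subset Y^-+\h+Y^+\subset Y_\hbar(\kk)$, and \eqref{main} shows that $\Delta$ restricts to $Y_\hbar(\kk)$.

We use two facts about the Hopf algebra $Y(\mathfrak{sl}_2)$, with parameter $d$ and negative part $Y^-(\mathfrak{sl}_2)$.
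\begin{enumerate}
\item[(a)] Its coproduct maps $Y^-(\mathfrak{sl}_2)$ into $Y^-(\mathfrak{sl}_2)\otimes Y(\mathfrak{sl}_2)$, and maps $h(u)$ into
\[
\big(Y^-(\mathfrak{sl}_2)\otimes Y(\mathfrak{sl}_2)\big)[[u^{-1}]]\cdot(h(u)\otimes1).
\]
This is visible from the explicit formulas in \cite{KT} and \cite[Chapter 3]{M}.
\item[(b)] On the lowest weight vector of a finite dimensional simple module, $h(u)$ acts by $P(u)/P(u+d)$ for a polynomial $P$ \cite{D2}.
\end{enumerate}

Let $\mathcal R$ be the image of $R^+$ in $Y^S$. By $\omega$, it is enough to show that $\mathcal R=0$. Otherwise take $0\neq x\in\mathcal R_\beta$ with $\beta$ of minimal height. By \eqref{res}, $\mathcal R_\beta$ commutes with all $x^-_{j,r}$. The ring $\Lambda_\beta$ acts on $\mathcal R_\beta$ through the derivations above. Let $\mathfrak m\subset\Lambda_\beta$ be a maximal ideal containing the annihilator of $x$, so that $x\notin\mathfrak mx$. It is the ideal of a point $(t_1,\dots,t_n)\in\C^n$, whose coordinates have colours $i_1,\dots,i_n$.

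Fix $i$. After rescaling, the $x^\pm_{i,r}$ and $h_{i,r}$ satisfy the relations of $Y(\mathfrak{sl}_2)$ with $d=d_i$. So this Hopf algebra acts on $Y^S$ by the adjoint action $a\triangleright w=\sum a_{(1)}wS(a_{(2)})$. The elements $x_i^\pm$ act by commutators. They act locally nilpotently, since they do so on the generators $h$, $T(h)$ and $x_j^\pm$, by the Serre relations and \eqref{M4}.

Let $w\in\mathcal R_\beta$. By \eqref{conj}, $h_i(u)w=(\psi_i(u)w)h_i(u)$, where $\psi_i(u)=\prod_ag_{ii_a}(u-t_a)\in\Lambda_\beta[[u^{-1}]]$. By (a) and the antipode axiom,
\[
x^-_{i,r}\triangleright w=0,\qquad h_i(u)\triangleright w=\psi_i(u)w.
\]
Take the module generated by $\Lambda_\beta x$, and divide it by the submodule generated by $\mathfrak mx$. The result is a non-zero integrable lowest weight module, whose lowest weight is $\psi_i(u)$ evaluated at our point. Its simple quotient is finite dimensional, by Lemma~\ref{O} and integrability.

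Now $\psi_i(u)=P_i(u)/P_i(u+d_i)$ for the rational function
\[
P_i(u)=\frac{\prod_{b:\,i_b\neq i}\ \prod_{l=0}^{|C_{ii_b}|-1}\big(u-t_b-|a_{ii_b}|/2+ld_i\big)}{\prod_{a:\,i_a=i}(u-t_a)(u-t_a-d_i)},
\]
and this equation determines $P_i$ up to a constant. By (b), every $P_i$ is a polynomial.

Choose $a$ for which $\operatorname{Re}t_a+d_{i_a}/2$ is maximal, and put $i=i_a$. The number $t_a+d_i$ must be a zero of the numerator of $P_i$. So there is an index $b$, whose colour $j$ is a neighbour of $i$, such that $\operatorname{Re}t_a+d_i\leq\operatorname{Re}t_b+|a_{ij}|/2$. Equivalently,
\[
\operatorname{Re}t_b+\frac{d_j}2\ \geq\ \operatorname{Re}t_a+\frac{d_i}2+\frac{d_i+d_j-|a_{ij}|}2 .
\]
By our hypothesis, $|a_{ij}|$ equals $d_i$ or $d_j$. So the last term is positive, which contradicts the choice of $a$. \qed

\subsection{The proof of Theorem~\ref{D}}

Suppose that the images of the $\Delta(h_{i,1})$ commute in $Y\ho Y$. Apply Lemma~\ref{curv}~(2) with $\G=\kk$ and $h,h'\in\h'$. It gives \eqref{flat} whenever $\beta|_{\h'}\neq0$ and $k\in\h'\cap\beta^\perp$. Since $\kk$ embeds in $Y$, it follows that $\phi_k(\kk_{\pm\beta})\subset\kk_{\pm\beta}$. Let $U^\pm\subset Y$ be the subalgebra generated by the $x_i^\pm$. We conclude that
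\begin{equation}\label{TU}
[T(k),\kk_{\pm\beta}]\subset U^\pm\qquad(\beta|_{\h'}\neq0,\ k\in\h'\cap\beta^\perp).
\end{equation}

{\bf Case 1:} the diagram contains a cycle. Take an induced cycle with vertices $a\in\Z/N$, $N\geq3$, and let $\beta$ be the sum of its simple roots. Then $\beta|_{\h'}\neq0$. Otherwise no vertex would be attached to the cycle, and the cycle would be of affine type.

Put $c_a=a_{a,a+1}/2<0$ and $v_a=(t_a-t_{a+1})/c_a$. The only linear relation among the $v_a$ is $\sigma:=\sum c_av_a=0$. For $x\in Y^+_\beta$, call $F_x\prod v_a$ the numerator of $x$. A monomial in $U^+_\beta$ has numerator $\prod(v_a+\epsilon_a)$, where the signs $\epsilon_a$ record the order of adjacent letters and are not all equal. So the numerator of any element of $U^+_\beta$ is represented by a multilinear polynomial $P$ with $P(\mathbf 1)=P(-\mathbf 1)=0$, where $\mathbf 1=(1,\dots,1)$.

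Fix $a$, and let $x=[x^+_a,[x^+_{a+1},[\dots,x^+_{a-1}]\dots]]\in\kk_\beta$. Its numerator is a non-zero multiple of
\[
(v_{a-1}-1)(v_a+1)-(v_{a-1}+1)(v_a-1)=2(v_{a-1}-v_a).
\]
For $k\in\h'\cap\beta^\perp$, choose numbers $\ell_b$ with $\ell_b-\ell_{b-1}=\alpha_b(k)$. Then $\ad T(k)$ multiplies $F_x$ by $\sum\ell_bc_bv_b$. Up to a non-zero constant, the numerator of $[T(k),x]$ is therefore represented by
\[
P'=(v_{a-1}-v_a)\sum_b\ell_bc_bv_b-\sigma\cdot(\ell_{a-1}v_{a-1}-\ell_av_a).
\]
This polynomial is multilinear, and $P'(\mathbf 1)=P'(-\mathbf 1)=\alpha_a(k)\sum_bc_b$.

By \eqref{TU}, $P'-P$ is divisible by $\sigma$ for some $P$ as above. Being multilinear, it is a constant multiple of $\sigma$, and hence an odd function. Since $\sum c_b\neq0$, we get $\alpha_a(k)=0$. So all simple roots of the cycle are proportional on $\h'$. For three consecutive vertices $1,2,3$, we then have $\alpha_1=\lambda\alpha_2$ on $\h'$, with $\lambda<0$ because $a_{12}<0<a_{22}$. Thus $a_{13}=\lambda a_{23}>0$, which is impossible.

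{\bf Case 2:} the diagram is a simply laced tree. It properly contains an affine diagram $I_0$ of type $D^{(1)}$ or $E^{(1)}$. Let $0$ be the affine vertex of $I_0$, and let $\lie$ be the simple Lie algebra of $I_0\setminus\{0\}$. The fundamental $Y(\lie)$-modules whose highest weight is the highest root restrict to $\lie\oplus\C$ \cite{D1,CP}. Consequently, the adjoint representation of $\lie$ does not extend to $Y(\lie)$. We shall construct such an extension.

Some vertex is attached to $I_0$, so the null root of $I_0$ is non-zero on $\h'$. Hence the $\alpha_i$ with $i\in I_0$ are independent on $\h'$. Choose $h_*\in\h'$ with $\alpha_i(h_*)=\delta_{i0}$ for $i\in I_0$. Choose $\chi$ with $\chi(h_{0,0})=1$ and $\chi(h_{i,r})=0$ otherwise. In $L(\chi)$, we have $x^-_{i,r}v\neq0$ only for $(i,r)=(0,0)$.

Let $W=\sum\kk_{-\beta}v$, the sum being over the $\beta$ supported on $I_0$ with $\beta(h_*)=1$. Since $v$ is $\lie$-invariant, $W$ is the adjoint representation of $\lie$, it is generated by $x_0^-v$, and it contains $U^-_{-\beta}v$ for all these $\beta$. The element $T(h_*)$ commutes with $\lie$ and acts on $x_0^-v$ by a scalar, so it preserves $W$. Any $h\in\h'$ can be written as $k+\beta(h)h_*$ with $k\in\h'\cap\beta^\perp$, and $T(k)\kk_{-\beta}v\subset W$ by \eqref{TU}. Thus $W$ is stable under $\lie$ and under all $h_{i,1}$. It is therefore a $Y(\lie)$-module, a contradiction.

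In both cases, some commutator has a non-zero component in $Y^-_{-\beta}\otimes Y^+_\beta$. It remains to detect this on modules. Let $0\neq x\in Y^+_\beta$. Iterating the proof of Lemma~\ref{faith}, we find $y\in Y^-_{-\beta}$ such that $xy$ has a non-zero component in $Y^0$. So $xyv\neq0$ in $L(\chi)$ for some $\chi$ with only finitely many $\chi(h_{i,r})\neq0$. These modules lie in $\mathcal O$ by Lemma~\ref{O}. Using $\omega$ as well, we see that they separate the elements of $Y^+$ and those of $Y^-$. Hence the commutator acts non-trivially on some $L(\chi)\otimes L(\chi')$. \qed

\begin{thebibliography}{99}
\bibitem{B} J.~Bao, \emph{Quiver Yangians and $\mathcal W$-algebras for generalized conifolds}, arXiv:2208.13395.
\bibitem{COZZ} Y.~Cao, A.~Okounkov, Y.~Zhou and Z.~Zhou, \emph{Shifted quantum groups via critical stable envelopes}, arXiv:2601.01518.
\bibitem{CP} V.~Chari and A.~Pressley, \emph{Fundamental representations of Yangians and singularities of $R$-matrices}, J. Reine Angew. Math. 417 (1991).
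\bibitem{D1} V.~G.~Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Dokl. Akad. Nauk SSSR 283 (1985).
\bibitem{D2} V.~G.~Drinfeld, \emph{A new realization of Yangians and of quantum affine algebras}, Dokl. Akad. Nauk SSSR 296 (1987).
\bibitem{FO} B.~Feigin and A.~Odesskii, \emph{Vector bundles on an elliptic curve and Sklyanin algebras}, Amer. Math. Soc. Transl. Ser. 2, 185 (1998).
\bibitem{FM} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001).
\bibitem{GTL} S.~Gautam and V.~Toledano Laredo, \emph{Meromorphic tensor equivalence for Yangians and quantum loop algebras}, Publ. Math. IH\'ES 125 (2017).
\bibitem{GNW} N.~Guay, H.~Nakajima and C.~Wendlandt, \emph{Coproduct for Yangians of affine Kac--Moody algebras}, Adv. Math. 338 (2018); arXiv:1701.05288.
\bibitem{JN} S.~Jindal and A.~Negu\c{t}, \emph{BPS Lie algebras, perverse filtrations and shuffle algebras}, arXiv:2604.00124.
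\bibitem{K} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{KT} S.~Khoroshkin and V.~Tolstoy, \emph{Yangian double}, Lett. Math. Phys. 36 (1996).
\bibitem{L} S.~Z.~Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. 12 (1993).
\bibitem{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).
\bibitem{M} A.~Molev, \emph{Yangians and classical Lie algebras}, American Mathematical Society, 2007.
\bibitem{N} A.~Negu\c{t}, \emph{A new new coproduct on quantum loop algebras}, arXiv:2602.01130.
\bibitem{NSS} A.~Negu\c{t}, F.~Sala and O.~Schiffmann, \emph{Shuffle algebras for quivers as quantum groups}, arXiv:2111.00249.
\bibitem{NT} A.~Negu\c{t} and A.~Tsymbaliuk, \emph{Scary wheels (and super shrubs)}, arXiv:2609.00726.
\bibitem{U1} M.~Ueda, \emph{Construction of affine super Yangian}, arXiv:1911.06666.
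\bibitem{U2} M.~Ueda, \emph{Affine super Yangians and non-rectangular $W$-superalgebras}, arXiv:2406.04953.
\bibitem{VS1} V.~Volkov and V.~Stukopin, \emph{Affine super Yangian and Weyl groupoid (extended)}, arXiv:2510.04221.
\bibitem{VS2} V.~Volkov and V.~Stukopin, \emph{PBW theorem for affine super Yangian}, arXiv:2610.38952.
\bibitem{Y} H.~Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. Res. Inst. Math. Sci. 35 (1999).
\bibitem{YZ} Y.~Yang and G.~Zhao, \emph{The PBW theorem for the affine Yangians}, arXiv:1804.04375.
\end{thebibliography}
\end{document}
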